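\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Sp}{\mathscr{C}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TL}{\mathsf{T}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\Prop}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\Flat}{\mathbf{F}}
\newcommand{\Fuz}{\mathbf{M}}
\newcommand{\Wil}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
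\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp convergence of fuzzy tori]{Sharp Convergence of Spectral Triples on Fuzzy Tori to the Flat Spectral Triples on Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct ordinary, untwisted spectral triples on fuzzy tori which converge, in the spectral propinquity, to the standard flat spectral triple of any quantum torus, and we compute the distance up to constants. It is $\kappa^{-1}+\Delta^{1/2}$, where $\kappa$ is the least order of a generator and $\Delta$ is the distance between the commutation matrices. In even dimension the spinors may be taken irreducible. In odd dimension they must be doubled: an index obstruction keeps the irreducible flat triple away from all spectral triples over finite dimensional algebras. We also prove that the nearest neighbor Wilson--Dirac operators converge to the flat triple exactly when the Wilson parameter satisfies $0<|r|\leq d^{-1/2}$.
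\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}

Let $d\geq2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The quantum torus $\A_\theta$ is the universal C*-algebra generated by unitaries with $U_jU_s=e^{2\pi i\theta_{js}}U_sU_j$. Its standard geometry is given by the \emph{flat spectral triple}
\[
\Flat_\theta=\big(\A_\theta,\ \ell^2(\Z^d)\otimes\Sp,\ D\big),\qquad D=\sum_{j=1}^dP_j\otimes\gamma_j .
\]
Here $P_j$ multiplies by the $j$-th coordinate, and $\gamma_1,\ldots,\gamma_d$ are anticommuting self-adjoint unitaries on a nonzero finite dimensional Hilbert space $\Sp$. A fuzzy torus $\A_{k,\vartheta}$ is obtained from $\A_\vartheta$ by imposing $U_j^{k_j}=1$. We ask whether $\Flat_\theta$ is a limit of spectral triples on fuzzy tori, and how fast the convergence can be.

Convergence of fuzzy tori as quantum metric spaces was established in \cite{L15,JRZ}. For spectral triples, the relevant distance is Latr\'emoli\`ere's spectral propinquity $\Prop$ \cite{L22}. The main theorem of \cite{L21} shows that certain triples built from commutators converge for $\Prop$. Their limit is not $\Flat_\theta$: its Dirac operator has nonconstant coefficients, uses at least $2d$ gamma matrices, and acts on the Hilbert space of an auxiliary torus of dimension up to $2d$. The recent paper \cite{L26} reaches an amplification of the flat triple, with $\Sp=\bigwedge\C^d$. To do so, it replaces spectral triples by twisted ones and extends the propinquity to them. Spectral truncations \cite{LvS,BGS} keep the flat Dirac operator, but replace C*-algebras by operator systems. To our knowledge, it was not known whether $\Flat_\theta$ is a limit of ordinary finite dimensional spectral triples, and no rate was known in \cite{L21,L26}.

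The answer depends on the spinors. We call $\Sp$ \emph{balanced} when some self-adjoint unitary $\gamma_0$ on $\Sp$ anticommutes with $\gamma_1,\ldots,\gamma_d$. For $d$ even, every $\Sp$ is balanced, including the irreducible one. For $d$ odd, $\Sp$ is balanced exactly when the two irreducible Clifford modules occur in it equally often. Set $\kappa=\min_jk_j$ and
\[
\Delta(\theta,\vartheta)=\min_{g,z}\|g^\intercal\theta g+z-\vartheta\|,
\]
where $g$ ranges over signed permutation matrices and $z$ over antisymmetric integer matrices. We prove the following.

\begin{enumerate}
\item If $\Sp$ is balanced, each fuzzy torus with $\kappa\geq3$ carries an explicit metric spectral triple $\Fuz_{k,\vartheta}$, acting on $\ell^2(\Z^d_k)\otimes\Sp$, such that
\[
c\big(\kappa^{-1}+\Delta(\theta,\vartheta)^{1/2}\big)\leq\Prop(\Fuz_{k,\vartheta},\Flat_\theta)\leq C\big(\kappa^{-1}+\Delta(\theta,\vartheta)^{1/2}\big)
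\]
for all $\theta$, with constants independent of $k,\vartheta,\theta$ (Theorem (\ref{main-thm})). As in \cite{L21}, some of the $k_j$ may be infinite. Along every sequence of fuzzy tori allowed in \cite{L21}, our triples thus converge to the flat triple.
\item If $\Sp$ is not balanced, then $\Flat_\theta$ is not a limit of spectral triples over finite dimensional C*-algebras (Theorem (\ref{nogo-thm})). So the hypothesis in (1) cannot be weakened.
\item For $d=2$ and every $\theta$, no other approximation by algebras of a given dimension does better than (1), up to a constant (Corollary (\ref{best-cor})).
\item The Wilson--Dirac operators of lattice field theory also converge to $\Flat_\theta$, if and only if $0<|r|\leq d^{-1/2}$ (Theorem (\ref{wilson-thm})).
\end{enumerate}

We work with Fourier multipliers, and we remove spurious low eigenvalues with a term proportional to $\gamma_0$. This device is due to Wilson \cite{Wilson}, and (2) is a metric counterpart of the Nielsen--Ninomiya theorem \cite{NN}. The $\gamma_0$ term does not respect the grading of the irreducible even triple, which $\Prop$ does not record. The main analytic step is Lemma (\ref{key-lemma}): one can bend $D$ at high frequency without increasing the Lipschitz seminorms of suitably smoothed elements at all.

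Several other ideas are borrowed. Tunnels built on a finite rank operator come from \cite{L15,L21}, and Fej\'er-type maps on compressions from \cite{LvS,BGS}. The exponent $1/2$ appears in the work of Haagerup and R\o rdam \cite{HR} and of Gao \cite{Gao} on perturbations of generators. Our lower bound uses the trace of the logarithm of a commutator, as in Exel's formula \cite{Exel}. Lemma (\ref{truncation-lemma}) is a variant of the spectral continuity proved in \cite{L24}.

\subsection{The Spectral Propinquity}

We recall the definitions of \cite{L22}, in the form used in \cite{L21}. A \emph{quantum compact metric space} is a unital C*-algebra with a densely defined, lower semicontinuous seminorm $\Lip$ on its self-adjoint part, subject to two conditions. First, $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\|a\|\Lip(b)+\Lip(a)\|b\|$. Second, $\Lip$ vanishes exactly on scalars, and $\mathsf{mk}(\varphi,\psi)=\sup_{\Lip(a)\leq1}|\varphi(a)-\psi(a)|$ metrizes the weak* topology on states. This last property amounts to total boundedness of $\{\Lip\leq1\}$ modulo scalars \cite{Rieffel}.

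Given a spectral triple $(\A,\Hs,D)$, put $\DN(\xi)=\|\xi\|+\|D\xi\|$. For any $a\in\A$, put $\Lip(a)=\|[D,a]\|$, with the value $\infty$ unless $a$ preserves $\dom D$ and the commutator is bounded. The triple is \emph{metric} when $\Lip$ makes $\A$ a quantum compact metric space.

\begin{definition}
Fix $K\geq1$. A \emph{tunnel} between metric spectral triples $\X_i=(\A_i,\Hs_i,D_i)$, $i=1,2$, consists of:
\begin{enumerate}
\item a quantum compact metric space $(\D,\TL)$, with *-epimorphisms $\pi_i:\D\to\A_i$ for which $\Lip_i$ is the quotient of $\TL$;
\item a quantum compact metric space $(\mathfrak E,\mathsf Q)$ with two characters $\mathsf e_1,\mathsf e_2$;
\item a $\D$-$\mathfrak E$ C*-correspondence with a densely defined norm $\TN$ which dominates the module norm, has compact unit ball, and satisfies
\begin{gather*}
\TN(x\omega)\leq K(\|x\|+\TL(x))\TN(\omega)\quad(x=x^*),\\
\mathsf Q(\Re\ip{\omega}{\omega'}),\ \mathsf Q(\Im\ip{\omega}{\omega'})\leq2\TN(\omega)\TN(\omega');
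\end{gather*}
\item module maps $\Pi_i$ onto $\Hs_i$, over $\pi_i$ and $\mathsf e_i$, with $\ip{\Pi_i\omega}{\Pi_i\omega'}=\mathsf e_i(\ip{\omega}{\omega'})$, for which $\DN_i$ is the quotient of $\TN$.
\end{enumerate}
Its \emph{extent} is the least $\varepsilon$ such that, for $i=1,2$, every state of $\D$ is within $\varepsilon$ of a state factoring through $\pi_i$, and every state of $\mathfrak E$ is within $\varepsilon$ of $\mathsf e_i$.
\end{definition}

The dynamics are compared through a pair of maps $\varsigma_1,\varsigma_2:\R\to\R$, called an $\varepsilon$-iso-iso. We need only two facts about these. The identity maps always qualify, and each $\varsigma=\varsigma_i$ satisfies
\begin{equation}\label{iso-eq}
\varsigma(0)=0,\qquad\big||\varsigma(t)+\varsigma(t')|-|t+t'|\big|\leq\varepsilon\qquad(|t|,|t'|\leq1/\varepsilon).
\end{equation}
The \emph{$\varepsilon$-reach} is
\[
\max_{\{i,j\}=\{1,2\}}\ \sup_{\DN_i(\xi)\leq1}\ \inf_{\DN_j(\xi')\leq1}\ \sup_{\substack{|t|\leq1/\varepsilon\\ \TN(\omega)\leq1}}\big|\ip{e^{itD_i}\xi}{\Pi_i\omega}-\ip{e^{i\varsigma_j(t)D_j}\xi'}{\Pi_j\omega}\big|.
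\]
The distance $\Prop(\X_1,\X_2)$ is the infimum of those $\varepsilon$ for which some tunnel has extent and $\varepsilon$-reach at most $\varepsilon$, capped at $\sqrt2/2$. It is a metric up to unitary equivalence \cite{L22}.

\begin{convention}
Our upper bounds use $K=1$ and $\varsigma_i=\mathrm{id}$, and our lower bounds hold for every fixed $K$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d$, $\Sp$, $K$, and on the parameters $M$ and $r$ when these occur.
\end{convention}

\section{Dirac Operators on Quantum and Fuzzy Tori}

\subsection{Background: Fourier analysis on fuzzy tori}

\begin{hypothesis}
Throughout, $k\in\{3,4,\ldots,\infty\}^d$ and $\kappa=\min_j k_j$. The matrices $\theta,\vartheta$ are real and antisymmetric, and $k_j\vartheta_{js}\in\Z$ whenever $k_j<\infty$. We set $h_j=2\pi/k_j$, and $\Z_k^d=\Z^d/k\Z^d$ with $\infty\Z=\{0\}$. Except in Subsection \ref{index-sec}, $\Sp$ is balanced and $\gamma_0$ is fixed.
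\end{hypothesis}

The algebra $\A_\vartheta$ is the closed span of unitaries $U^m$, $m\in\Z^d$, with $U^{e_j}=U_j$ and $U^mU^n=e^{i\pi m\cdot\vartheta n}U^{m+n}$. Let $q:\A_\vartheta\to\A_{k,\vartheta}$ be the quotient by the relations $U_j^{k_j}=1$, for $k_j$ finite, and put $V^m=q(U^m)$, $V_j=V^{e_j}$. Every twisted group algebra of $\Z^d_k$ has this form, after multiplying its generators by phases. A \emph{polynomial of degree at most $R$} is a linear combination of the $U^m$, or the $V^m$, with Euclidean norm $|m|\leq R$.

We identify $\Z^d_k$ with $Q_k=\Z^d\cap\prod_j(-k_j/2,k_j/2]$. The $V^m$ with $m\in Q_k$ form an orthonormal basis $(\delta_m)$ of the GNS space of the canonical trace $\tau$. So $\A_{k,\vartheta}$ acts on
\[
\Hs_k=\ell^2(Q_k)\otimes\Sp\subseteq\Hs=\ell^2(\Z^d)\otimes\Sp .
\]
We regard operators as matrices $(Y_{xy})$ with entries in $\mathrm{End}(\Sp)$. For $a\in\A_\vartheta$, we have $a_{xy}=\hat a(x-y)e^{i\pi x\cdot\vartheta y}$, where $\hat a(m)=\tau(U^{-m}a)$. If $a$ has degree at most $R$, then
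\begin{equation}\label{local-eq}
q(a)\xi=a\xi\quad\text{whenever $\xi$ is supported in }\{|m|\leq R'\}\text{ and }R+R'<\kappa/2 .
\end{equation}

We write $\phi(P)$ for multiplication by a function $\phi$. Finitely supported vectors are a core for it, so $\|[\phi(P),b]\|$ is the norm of the matrix $((\phi(x)-\phi(y))b_{xy})$. Right multiplication by $V^l$ commutes with $\A_{k,\vartheta}$ and conjugates $\phi(P)$ to $\phi(P+l)$. Hence
\begin{equation}\label{shift-eq}
\|[\phi(P+l),b]\|=\|[\phi(P),b]\|\qquad(b\in\A_{k,\vartheta},\ l\in\Z^d_k).
\end{equation}
Let $G_k$ be the group of $t\in\R^d$ with $t_j\in h_j\Z$ whenever $k_j<\infty$. It acts by $\alpha_t(Y)=e^{it\cdot P}Ye^{-it\cdot P}$, which extends the dual action.

For $v\in\R^{1+d}$, put $\gamma(v)=\sum_{j=0}^dv_j\gamma_j$, and identify $\R^d$ with $\{0\}\times\R^d$. Every rotation of $\R^{1+d}$ is implemented by a unitary of $\Sp$. In particular, $\Flat_\theta$ and $\Flat_{g^\intercal\theta g+z}$ are unitarily equivalent, for $g,z$ as in the definition of $\Delta$.

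On quantum tori, $\Lip$ denotes the seminorm of the flat triple. We set $\partial_ja=i[P_j,a]$ and $\nabla a=\sum_j\gamma_j\partial_ja$, so that $\Lip(a)=\|\nabla a\|$. Taking the anticommutator with $\gamma(t)$ gives $\|\sum_j t_j\partial_ja\|\leq|t|\Lip(a)$. Consequently, for $f(x)=\int\hat f(t)e^{it\cdot x}dt$ and $\lambda>0$,
\begin{equation}\label{flat-eq}
\|\alpha_t(a)-a\|\leq|t|\Lip(a),\qquad\|[f(P/\lambda),a]\|\leq\frac{\Lip(a)}\lambda\int|t|\,\|\hat f(t)\|\,dt .
\end{equation}

\begin{lemma}\label{fejer-lemma}
Let $N\geq1$ with $4N<\kappa$. Let $p_l$ be the projection of $\Hs_k$ onto the ball of radius $N$ about $l\in\Z^d_k$, and $p=p_0$. There is an average $E_N$ of the maps $\alpha_t$, $t\in G_k$, with the following properties.
\begin{enumerate}
\item For $m\in Q_k$, $E_N(V^m)$ is a multiple of $V^m$. The factor does not depend on $k$, and it vanishes for $|m|\geq2N$.
\item If $\|\alpha_t(Y)-Y\|\leq|t|$ on $G_k$, then $\|E_NY-Y\|\leq C/N$.
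\item We have $\|E_NY\|\leq\sup_l\|p_lYp_l\|$. If $Y\in\A_{k,\vartheta}\otimes\mathrm{End}(\Sp)$, then $\|E_NY\|\leq\|pYp\|$; if moreover $Y=Y^*$ and $pYp\leq tp$ for some $t\in\R$, then $E_NY\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the multiple of $\max\{N-|m|,0\}$ with $\ell^2$ norm one, and let $\check\psi(t)=\sum_m\psi(m)e^{im\cdot t}$. Using the Haar probability measure of $G_k/2\pi\Z^d$, set
\[
E_NY=\int|\check\psi(t)|^2\alpha_t(Y)\,dt=\sum_{l\in\Z^d_k}\psi(P-l)Y\psi(P-l).
\]
Both expressions multiply $Y_{xy}$ by $(\psi*\psi)(x-y)$, which gives (1). By Parseval's identity,
\[
\int|\check\psi(t)|^2|e^{it_j}-1|^2dt=\|\psi(\cdot+e_j)-\psi\|_2^2\leq C/N^2,
\]
and (2) follows by Cauchy--Schwarz. Assertion (3) follows from $\sum_l\psi(P-l)^2=1$. For its second part, note that the compressions $p_lYp_l$ are conjugate under right multiplications.
\end{proof}

\subsection{The spectral triples}

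A \emph{symbol} is a function $\Phi=(\phi_0,\ldots,\phi_d):\Z^d_k\to\R^{1+d}$ such that the differences $\Phi(m+e_j)-\Phi(m)$ are bounded and $|\Phi|$ has finite sublevel sets. As $\gamma(v)^2=|v|^2$, the operator $D_\Phi=\gamma(\Phi(P))$ is self-adjoint with compact resolvent. So $(\A_{k,\vartheta},\Hs_k,D_\Phi)$ is a spectral triple, whose seminorm we denote by $\Lip_\Phi$.

\begin{notation}
Fix a smooth $\chi:\R^d\to[0,1]$ equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. Given $\rho\geq4$, put $u=\log|x|/(2\log\rho)$. Define a smooth radial function $\sigma$ to be $0$ for $|x|\leq1$, to be $1$ for $|x|\geq\rho^2$, and to be $(1+e^{1/u-1/(1-u)})^{-1}$ in between. Note that $\sigma\geq\frac12$ for $|x|\geq\rho$. The function $\nu=(\sigma\,x\cdot\operatorname{grad}\sigma)^{1/2}$ is also smooth, since for $0<u<1$,
\[
\nu=\sigma\Big(\frac{(1-\sigma)(u^{-2}+(1-u)^{-2})}{2\log\rho}\Big)^{1/2}.
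\]
We fix $\rho$ so large that $\nu^2\leq\frac18$. Finally, put $\zeta(x)=1-\chi(x/2\rho)$ and $s(m)=(h_j^{-1}\sin h_jm_j)_{j=1}^d$, where $s_j(m)=m_j$ if $k_j=\infty$.
\end{notation}

\begin{definition}
If $\kappa<\infty$, let $\lambda=\kappa/(4\rho^2)$ and, for $m\in Q_k$,
\begin{equation}\label{symbol-eq}
\Phi_k(m)=\big(1-\sigma(m/\lambda)^2\big)(0,m)+c_0\,\zeta(m/\lambda)\big(\lambda,s(m)\big).
\end{equation}
The constant $c_0\in(0,\frac18]$ depends only on $d$ and is chosen in Lemma (\ref{short-lemma}). If $\kappa=\infty$, let $\lambda=\infty$ and $\Phi_k(m)=(0,m)$. We set $\Fuz_{k,\vartheta}=(\A_{k,\vartheta},\Hs_k,D_{\Phi_k})$.

If all $k_j$ are finite and $r\in\R$, the \emph{Wilson triple} $\Wil^r_{k,\vartheta}$ is given by the symbol
\[
\Phi^r_k(m)=\Big(r\sum_jh_j^{-1}(1-\cos h_jm_j),\ s(m)\Big).
\]
\end{definition}

For $\kappa<\infty$, the second term of (\ref{symbol-eq}) is $c_0W(m)$, where
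\begin{equation}\label{tail-eq}
W(m)=(\lambda,s(m))-\lambda\Xi(m/\lambda),\qquad\Xi(x)=\chi(x/2\rho)\big(1,s(\lambda x)/\lambda\big).
\end{equation}
Since $\lambda h_j\leq1$, the functions $\Xi$ form a bounded subset of $C_c^\infty(\R^d)$. Both $\Xi(m/\lambda)$ and $1-\sigma(m/\lambda)^2$ vanish for $|m|\geq\kappa/4$. Thus the differences of $\Phi_k$ are bounded independently of $k$.

On $Q_k$, the numbers $m_j$ and $s_j(m)$ have the same sign, and $|s_j(m)|\leq|m_j|$. Also $1-\sigma^2+c_0\zeta\geq c$. Where $\zeta(m/\lambda)\neq0$, we have $1-\sigma^2\leq\frac34$ and $|m|\geq\lambda$. Hence $\Phi_k$ is a symbol, and
\begin{equation}\label{size-eq}
\begin{gathered}
\Phi_k(m)=(0,m)\ \text{ if }|m|\leq\lambda,\qquad c\min\{|m|,\lambda\}\leq|\Phi_k(m)|\leq|m|,\\
\Lip_{\Phi_k}(V^m)\leq C|m|.
\end{gathered}
\end{equation}

\section{Metric Properties and Convergence}

\subsection{A Mean Value Inequality}

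\begin{lemma}\label{mvt-lemma}
Let $\Phi$ be $\Phi_k$ or $\Phi_k^r$. Then $\|\alpha_t(b)-b\|\leq C|t|\Lip_\Phi(b)$ for all $b\in\A_{k,\vartheta}$ and $t\in G_k$. In particular, $\Fuz_{k,\vartheta}$ and $\Wil^r_{k,\vartheta}$ are metric spectral triples.
\end{lemma}

\begin{proof}
For $\kappa=\infty$ this is (\ref{flat-eq}), so let $\kappa<\infty$. Taking the anticommutator with $\gamma_j$ gives $\|[\phi_j(P),b]\|\leq\Lip_\Phi(b)$.

Let $k_j<\infty$, and let $\phi$ be a real function which factors through a finite quotient $\Z^d_k\to F\to\Z/k_j\Z$. The mean over $l\in F$ of $e^{-ih_jl_j}\phi(P+l)$ is $\beta e^{ih_jP_j}$, where $\beta$ is the mean of $\phi(m)e^{-ih_jm_j}$. By (\ref{shift-eq}),
\[
|\beta|\,\|\alpha_{h_je_j}(b)-b\|\leq\|[\phi(P),b]\|.
\]
If $\phi s_j\geq cs_j^2$, then $|\beta|\geq|\Im\beta|\geq c/(2h_j)$, because $\sin^2h_jm_j$ has mean $\frac12$.

When all $k_j$ are finite, this applies to $\phi=\phi_j$. If some $k_i$ is infinite, let $l=ne_i$ with $n\to\infty$ in (\ref{shift-eq}). The matrix of $[\phi_j(P+l),b]$ converges entrywise to that of $c_0[s_j(P),b]$, so $\|[s_j(P),b]\|\leq C\Lip_\Phi(b)$. For $k_j$ finite we use $\phi=s_j$ above, and for $k_j$ infinite we have bounded $[P_j,b]$. The inequality therefore holds in each coordinate direction, hence on $G_k$.

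The dual action is ergodic. By \cite[Theorem 2.3 and Lemma 1.10]{Rieffel}, a seminorm which vanishes on scalars and dominates a multiple of $\sup_{t\neq0}\|\alpha_tb-b\|/|t|$ then induces the weak* topology.
\end{proof}

\subsection{Comparison of the Quantum Metrics}

For the sharp rate we must bound $\Lip_{\Phi_k}$ by $\Lip$ with constant $1$, after moving an element by only $C/\kappa$. The derivative of $\Phi_k$ is a contraction, but the higher order terms of the commutator are of order one. We shall absorb them using the variance which is lost in smoothing.

\begin{lemma}\label{key-lemma}
Let $\Psi(x)=(1-\sigma(x)^2)\gamma(x)$ and $\lambda\geq2$. For each self-adjoint $a\in\A_\vartheta$ with $\Lip(a)\leq1$, there is a self-adjoint polynomial $\bar a$ of degree at most $\lambda$ such that $\Lip(\bar a)\leq1$, $\|\bar a-a\|\leq C/\lambda$, and
\[
|\ip{\eta}{[\lambda\Psi(P/\lambda),\bar a]\eta}|\leq\|\eta\|^2-\tfrac14\|\sigma(P/\lambda)\eta\|^2\qquad(\eta\in\Hs).
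\]
\end{lemma}

\begin{proof}
Replacing $a$ by $E_{\lambda/2}a$, we may assume that $a$ has degree at most $\lambda$. Let $F$ be the probability density on $\R^d$ proportional to $(1+|t|^2)^{-(2d+3)/4}$. Let $R\geq1$ be a constant to be chosen, and put $\ell=R/\lambda$. Define
\[
\bar a=\int F(t)\alpha_{\ell t}(a)\,dt,\qquad X=\nabla a,\qquad\bar X=\nabla\bar a .
\]
As $F$ has a first moment, $\|\bar a-a\|\leq CR/\lambda$. Put
\[
v(\eta)^2=\int F(t)\|(\alpha_{\ell t}(X)-\bar X)\eta\|^2dt\leq\|\eta\|^2-\|\bar X\eta\|^2 .
\]
Then
\begin{equation}\label{gain-eq}
|\ip{\eta}{\bar X\eta}|\leq\tfrac12(\|\eta\|^2+\|\bar X\eta\|^2)\leq\|\eta\|^2-\tfrac12v(\eta)^2 .
\end{equation}

\emph{Step 1: $v$ controls second derivatives.} Consider the smooth vector field
\[
\Gamma(t)=t\int_0^1F(wt)w^{d-1}dw .
\]
It is radial, so its Jacobian matrix is symmetric, and its divergence is $F$. Therefore $\sum_n\gamma(\partial_n\Gamma)\gamma_n=F$. Its derivatives of order $n$ are $O((1+|t|)^{1-d-n})$; in particular $\int\partial_i\partial_j\Gamma=0$.

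The bounded function $f(t)=\alpha_{\ell t}(a)$ satisfies $\sum_n\gamma_n\partial_nf=\ell\alpha_{\ell t}(X)$. Integrating by parts, we get, for $t'\in\R^d$,
\begin{align*}
\ell\int\gamma(\partial_i\partial_j\Gamma(t-t'))\big(\alpha_{\ell t}(X)-\bar X\big)dt&=-\int\partial_i\partial_jF(t-t')f(t)\,dt\\
&=-\ell^2\alpha_{\ell t'}(\partial_i\partial_j\bar a).
\end{align*}
Now $|\partial_i\partial_j\Gamma(t-t')|\leq C(1+|t'|)^{d+1}(1+|t|)^{-d-1}$, and $(1+|t|)^{-2d-2}/F(t)$ is integrable. By Cauchy--Schwarz,
\begin{equation}\label{second-eq}
\|\alpha_{\ell t'}(\partial_i\partial_j\bar a)\eta\|\leq C\ell^{-1}(1+|t'|)^{d+1}v(\eta).
\end{equation}

\emph{Step 2: decomposition of the symbol.} Put
\[
A=(1-\tfrac34\sigma^2-\nu^2)^{1/2},\qquad B=\tfrac12\sigma,\qquad T(x)=\nu(x)\gamma(x/|x|).
\]
These functions are smooth and self-adjoint, $A^2\geq\frac18$, and $A^2+B^2+T^2=1-\frac12\sigma^2$. With $\hat x=x/|x|$, we have $\gamma(\hat x)\gamma(w)\gamma(\hat x)=2(\hat x\cdot w)\gamma(\hat x)-\gamma(w)$. So the differential of $\Psi$ at $x$ is
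\[
w\mapsto(1-\sigma^2)\gamma(w)-2\nu^2(\hat x\cdot w)\gamma(\hat x)=(A^2-B^2)\gamma(w)-T\gamma(w)T .
\]
Hence the function
\begin{multline*}
\mu(x,y)=\Psi(x)-\Psi(y)-\big(A(x)A(y)-B(x)B(y)\big)\gamma(x-y)\\+T(x)\gamma(x-y)T(y)
\end{multline*}
vanishes to second order on the diagonal. It also vanishes when $|x|,|y|\geq\rho^2$, and $\mu(x,y)^*=-\mu(y,x)$.

Let $\Sigma(x,y)=\sigma(x)+\sigma(y)$. We claim that $\mu/\Sigma$, extended by $0$ on $\{\Sigma=0\}$, is smooth. By the explicit formulas, all derivatives of $\sigma$ and $\nu$, including those of order zero, are $O(\sigma^{1-\epsilon})$ for every $\epsilon>0$. Since $1-A=(\frac34\sigma^2+\nu^2)/(1+A)$, the function $\mu$ is a sum of smooth functions, each multiplied by two of $\sigma(x),\sigma(y),\nu(x),\nu(y)$, possibly equal. Locally, then, all derivatives of $\mu$ are $O(\Sigma^{2-\epsilon})$, and all derivatives of $1/\Sigma$ are $O(\Sigma^{-1-\epsilon})$. So all derivatives of $\mu/\Sigma$ are $O(\Sigma^{1/2})$. As $\Sigma$ vanishes to infinite order on its zero set, the claim follows.

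Apply Taylor's formula in $x$, at $y$, and multiply the coefficients by $\chi(x-y)$. We obtain smooth, compactly supported matrix functions $\beta_{ij}$ such that
\[
\frac{\mu(x,y)}{\Sigma(x,y)A(y)}=\sum_{i,j}(x_i-y_i)(x_j-y_j)\beta_{ij}(x,y)\qquad(|x-y|\leq1).
\]
Write $\beta_{ij}(x,y)=\iint\hat\beta_{ij}(t,t')e^{it\cdot x}e^{it'\cdot(x-y)}dt\,dt'$, with $\hat\beta_{ij}$ of rapid decay.

\emph{Step 3: absorption.} We now write $A,B,T,\sigma$ for the values of these functions at $P/\lambda$. Define
\[
Z=-\frac i\lambda\sum_{i,j}\iint\hat\beta_{ij}(t,t')e^{it\cdot P/\lambda}\alpha_{t'/\lambda}(\partial_i\partial_j\bar a)\,dt\,dt' .
\]
By (\ref{second-eq}), $\|Z\eta\|\leq C'R^{-1}v(\eta)$, with $C'$ independent of $R$. Since $\bar a_{xy}=0$ for $|x-y|>\lambda$, the operator $Y=ZA$ has matrix entries $i\lambda(\mu/\Sigma)(x/\lambda,y/\lambda)\bar a_{xy}$. It is therefore self-adjoint, and the definition of $\mu$ gives
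\[
i[\lambda\Psi(P/\lambda),\bar a]=A\bar XA-B\bar XB-T\bar XT+\sigma Y+Y\sigma .
\]
Apply (\ref{gain-eq}) to $A\eta$, and use $\|\bar X\|\leq1$ for the next two terms. The quadratic form of this operator at $\eta$ is at most
\[
\|\eta\|^2-\tfrac12\|\sigma\eta\|^2-\tfrac12v(A\eta)^2+2C'R^{-1}\|\sigma\eta\|\,v(A\eta)
\]
in absolute value. The choice $R=\max\{1,4C'\}$ completes the proof.
\end{proof}

\begin{lemma}\label{short-lemma}
The constant $c_0$ can be chosen so that, whenever $2\leq\lambda<\infty$, the element $\bar a$ of Lemma (\ref{key-lemma}) satisfies $\Lip_{\Phi_k}(q(\bar a))\leq1$.
\end{lemma}

\begin{proof}
Let $b=q(\bar a)$. We have $D_{\Phi_k}=\lambda\Psi(P/\lambda)+c_0\gamma(W(P))$. By (\ref{local-eq}), if $\phi$ is supported in $\{|m|\leq\kappa/4\}$, then $[\phi(P),b]$ and $[\phi(P),\bar a]$ have the same quadratic form on $\Hs_k$. This applies to $\Psi(m/\lambda)$ and $\Xi(m/\lambda)$.

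By (\ref{flat-eq}), $\|[s_j(P),b]\|\leq1$. So (\ref{tail-eq}) and (\ref{flat-eq}) give $\|[\gamma(W(P)),b]\|\leq C_1$, with $C_1$ depending only on $d$. Since $W=0$ for $|m|\leq2\rho\lambda$ and $b$ has degree at most $\lambda$, this skew-adjoint commutator kills all vectors supported in $\{|m|<\rho\lambda\}$. Outside this ball, $\sigma(m/\lambda)\geq\frac12$. Thus
\[
|\ip{\eta}{[\gamma(W(P)),b]\eta}|\leq4C_1\|\sigma(P/\lambda)\eta\|^2 .
\]
Take $c_0=\min\{1/8,1/(16C_1)\}$ and add the estimate of Lemma (\ref{key-lemma}).
\end{proof}

\subsection{Construction of the Tunnels}

\begin{lemma}\label{tunnel-lemma}
Let $\X_1,\X_2$ be metric spectral triples and $0<\varepsilon\leq1$. Let $J:\Hs_1\to\Hs_2$ be a nonzero contraction such that $J$ and $J^*$ respect the domains of the Dirac operators. Write $S_i$ for the set of self-adjoint $a\in\A_i$ with $\Lip_i(a)\leq1$. Assume that:
\begin{enumerate}
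\item $\|JD_1-D_2J\|\leq\varepsilon^2$, $\|(1-J^*J)\xi\|\leq\varepsilon\DN_1(\xi)$ and $\|(1-JJ^*)\eta\|\leq\varepsilon\DN_2(\eta)$ for all $\xi,\eta$;
\item each $a\in S_1$, and each $b\in S_2$, belongs to a pair $(a,b)\in S_1\times S_2$ with $\|Ja-bJ\|\leq\varepsilon$;
\item $|\max\spec a-\max\spec b|\leq\varepsilon+\|Ja-bJ\|$ for all $(a,b)\in S_1\times S_2$.
\end{enumerate}
Then $\Prop(\X_1,\X_2)\leq8\varepsilon$.
\end{lemma}

\begin{proof}
On $\A_1\oplus\A_2$, on $\C\oplus\C$, and on the correspondence $\Hs_1\oplus\Hs_2$, put
\begin{align*}
\TL(a,b)&=\max\{\Lip_1(a),\Lip_2(b),\|Ja-bJ\|/2\varepsilon\},\qquad\mathsf Q(z,w)=|z-w|/3\varepsilon,\\
\TN(\xi,\eta)&=\max\{\DN_1(\xi),\DN_2(\eta),\|J\xi-\eta\|/2\varepsilon\}.
\end{align*}
We use the coordinate projections as quotient maps. The identities
\[
Jaa'-bb'J=(Ja-bJ)a'+b(Ja'-b'J),\qquad Ja\xi-b\eta=(Ja-bJ)\xi+b(J\xi-\eta)
\]
give the Leibniz inequalities for $\TL$ and $\TN$, with $K=1$. The unit ball of $\TN$ is closed in a product of compact sets. By (3), the unit ball of $\TL$ is totally bounded modulo scalars, and by (2) the quotients of $\TL$ are the $\Lip_i$.

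If $\TN(\xi,\eta)\leq1$ and $\TN(\xi',\eta')\leq1$, then
\begin{equation}\label{inner-eq}
|\ip\xi{\xi'}-\ip\eta{\eta'}|\leq|\ip\xi{(1-J^*J)\xi'}|+|\ip{J\xi}{J\xi'}-\ip\eta{\eta'}|\leq5\varepsilon,
\end{equation}
which gives the inequality for $\mathsf Q$. If $\DN_1(\xi)\leq1$, set $\eta=J\xi/(1+\varepsilon^2)$. If instead $\DN_2(\eta)\leq1$, set $\xi=J^*\eta/(1+\varepsilon^2)$. In both cases (1) gives $\TN(\xi,\eta)\leq1$. So we have a tunnel.

Let $\varphi$ be a state of $\A_1\oplus\A_2$. By the minimax theorem, its distance to the states of $\A_2$ is $\sup_{\TL(a,b)\leq1}(\varphi(a,b)-\max\spec b)$. This is at most $3\varepsilon$ by (3), and the same holds for $\A_1$. The extent is thus at most $3\varepsilon$.

Finally, Duhamel's formula gives $\|Je^{itD_1}-e^{itD_2}J\|\leq|t|\varepsilon^2$. So the pairs just chosen satisfy $\TN(e^{itD_1}\xi,e^{itD_2}\eta)\leq\frac32$ for $|t|\leq1/\varepsilon$. By (\ref{inner-eq}), the reach is at most $8\varepsilon$.
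\end{proof}

\begin{theorem}\label{criterion-thm}
Let $M,N\geq1$, with $8N<\kappa$ and $\|\theta-\vartheta\|\leq N^{-2}$. Let $\Phi$ be a symbol such that:
\begin{enumerate}
\item[(a)] $\|\alpha_t(b)-b\|\leq M|t|\Lip_\Phi(b)$ for $b\in\A_{k,\vartheta}$ and $t\in G_k$;
\item[(b)] on $Q_k$, $|\Phi(m)-(0,m)|\leq M/N^2$ for $|m|\leq2N$, and $|\Phi(m)|\geq N/M$ for $|m|\geq N$;
\item[(c)] for each self-adjoint $a'\in\A_\vartheta$ with $\Lip(a')\leq1$, some self-adjoint $b\in\A_{k,\vartheta}$ satisfies $\|b-q(a')\|\leq M/N$ and $\Lip_\Phi(b)\leq1+M/N$.
\end{enumerate}
Then $\Prop((\A_{k,\vartheta},\Hs_k,D_\Phi),\Flat_\theta)\leq C/N$.
\end{theorem}

\begin{proof}
We check Lemma (\ref{tunnel-lemma}) for $J=\chi(P/N):\Hs\to\Hs_k$ and $\varepsilon=C/N$. Condition (1) follows from (b).

Let $p$ be as in Lemma (\ref{fejer-lemma}). Since $pJ=Jp=p$, we have $\|pap-pbp\|\leq\|Ja-bJ\|$. For $a\in S_1$ and $b\in S_2$, that lemma gives
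\[
\max\spec a\leq\max\spec E_Na+C/N\leq\max\spec b+\|Ja-bJ\|+C/N .
\]
By (a), the same holds with $a$ and $b$ exchanged. This is Condition (3).

For Condition (2), we may restrict to elements of trace zero. Their norms are bounded by $C$, because $\tau$ is the average of the dual action. Dividing by $1+C/N$ then moves them by at most $C/N$, so it suffices to find partners of seminorm at most $1+C/N$.

\emph{Changing the commutation matrix.} Let $\omega=\vartheta-\theta$. For $w\in[0,1]$, consider the kernel
\[
\Theta_w(x,y)=\exp\big(-2N^{-2}|x-y|^2+i\pi w\,x\cdot\omega y\big).
\]
It is the product of $e^{-2N^{-2}(|x|^2+|y|^2)}$ and $\exp(x\cdot(4N^{-2}+i\pi w\omega)y)$. The Hermitian matrix $4N^{-2}+i\pi w\omega$ is positive, so $\Theta_w$ is a positive definite kernel, equal to $1$ on the diagonal. Schur multiplication by $\Theta_w$, written $\Theta_w\circ$, is thus unital and completely positive. It commutes with $\nabla$, and $\Theta_1\circ$ maps $\A_\theta$ to $\A_\vartheta$.

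Let $a\in\A_\theta$ and $a'=\Theta_1\circ a$. Then $\Lip(a')\leq\Lip(a)$. As $\Theta_0\circ a$ is a Gaussian average of the $\alpha_t(a)$, it is within $C\Lip(a)/N$ of $a$. Since $x\cdot\omega y=(x-y)\cdot\omega y$,
\[
(\Theta_1\circ a-\Theta_0\circ a)J=\pi\sum_j\int_0^1(\Theta_w\circ\partial_ja)(\omega P)_jJ\,dw,
\]
and $\|(\omega P)_jJ\|\leq2/N$. Hence $\|(a-a')J\|\leq C\Lip(a)/N$. The same construction with $-\omega$ goes from $\A_\vartheta$ to $\A_\theta$.

\emph{Passing to the quotient.} By (\ref{local-eq}), $(E_Na'-q(E_Na'))J=0$, so $\|(a'-q(a'))J\|\leq C\Lip(a')/N$. Using (\ref{flat-eq}) for $[J,a]$, we find that for all $a\in\A_\theta$, $a'\in\A_\vartheta$ and $b\in\A_{k,\vartheta}$,
\begin{equation}\label{match-eq}
\|Ja-bJ\|\leq\tfrac CN(\Lip(a)+\Lip(a'))+\|(a-a')J\|+\|q(a')-b\| .
\end{equation}
Given $a\in S_1$, take $a'=\Theta_1\circ a$, and take $b$ from (c). Then (\ref{match-eq}) is at most $C/N$.

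Conversely, let $b\in S_2$. Define
\[
b^\flat=\sum_{|m|\leq2N}\tau(V^{-m}b)U^m\in\A_\vartheta,\qquad a'=E_Nb^\flat .
\]
Then $pb^\flat p=pbp$ and $q(a')=E_Nb$, so $\|q(a')-b\|\leq C/N$. By Lemma (\ref{fejer-lemma}) and (b),
\[
\Lip(a')\leq\|p(\nabla b^\flat)p\|=\|[Dp,pbp]\|\leq\Lip_\Phi(b)+2MN^{-2}\|b\|\leq1+C/N .
\]
Let $a\in\A_\theta$ be the image of $a'$ under the Schur multiplier for $-\omega$. Again (\ref{match-eq}) is at most $C/N$.
\end{proof}

\begin{theorem}\label{upper-thm}
We have $\Prop(\Fuz_{k,\vartheta},\Flat_\theta)\leq C(\kappa^{-1}+\Delta(\theta,\vartheta)^{1/2})$. If all $k_j$ are finite and $0<|r|\leq d^{-1/2}$, then $\Prop(\Wil^r_{k,\vartheta},\Flat_\theta)\leq C(\kappa^{-1/4}+\Delta(\theta,\vartheta)^{1/2})$.
\end{theorem}

\begin{proof}
Replacing $\Flat_\theta$ by an equivalent triple, assume $\|\theta-\vartheta\|=\Delta$. We apply Theorem (\ref{criterion-thm}), whose Condition (a) is Lemma (\ref{mvt-lemma}). If the number $N$ chosen below is less than $1$, or infinite, the claim is trivial.

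For $\Fuz_{k,\vartheta}$, take $N=\min\{\lambda/2,\Delta^{-1/2}\}$. Condition (b) follows from (\ref{size-eq}). Condition (c) is Lemma (\ref{short-lemma}) if $\kappa<\infty$, and is trivial otherwise.

For $\Phi=\Phi^r_k$, take $N=\min\{\kappa^{1/4}/8,\Delta^{-1/2}\}$. On $Q_k$ we have $|\Phi(m)-(0,m)|\leq C|m|^2/\kappa$ and $|\Phi(m)|\geq2|r||m|/\pi$, which gives (b). For (c), put $a=E_Na'$ and $b=q(a)$. Bernstein's inequality gives $\|\partial_i\partial_ja\|\leq2N$. Since $[e^{it\cdot P},b]=e^{it\cdot P}(b-\alpha_{-t}(b))$, Taylor's formula at $t=\pm h_je_j$ yields
\[
\|i[D_\Phi,b]-Y\|\leq CN/\kappa,\qquad Y=\sum_j\gamma\big((\partial_j\Phi)(P)\big)\,q(\partial_ja).
\]
Also $\|\alpha_tY-Y\|\leq CN|t|$, and $\partial_j\Phi$ varies by at most $CN^2/\kappa$ on balls of radius $N^2$. Lemma (\ref{fejer-lemma}), applied with $N^2$ in place of $N$, gives
\[
\|Y\|\leq\frac CN+\sup_l\Big\|\sum_j\gamma(\partial_j\Phi(l))\partial_ja\Big\| .
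\]
The differential of $\Phi$ at $l$ is a contraction, because
\[
\sum_jv_j^2\cos^2h_jl_j+r^2\Big(\sum_jv_j\sin h_jl_j\Big)^2\leq|v|^2\quad\text{when }r^2d\leq1 .
\]
So it is a convex combination of isometries $\R^d\to\R^{1+d}$. Each of these extends to a rotation, which is implemented on $\Sp$. The supremum is therefore at most $\Lip(a)\leq1$, and (c) follows.
\end{proof}

\section{Optimality}

Consider a tunnel of extent at most $\varepsilon$. For $x\in\D$, write $\TL(x)=\TL(\Re x)+\TL(\Im x)$. The definitions give at once
\begin{gather}
\|x\|\leq2\|\pi_i(x)\|+\varepsilon\TL(x),\label{norm-eq}\\
|\ip{\Pi_1\omega}{\Pi_1\omega'}-\ip{\Pi_2\omega}{\Pi_2\omega'}|\leq4\varepsilon\TN(\omega)\TN(\omega'),\label{angle-eq}
\end{gather}
and the factor $2$ in (\ref{norm-eq}) can be dropped if $x=x^*$. Every $a\in\A_i$ with $\Lip_i(a)<\infty$ has a lift $x$ with $\TL(x)\leq3\Lip_i(a)$. The Leibniz inequalities extend to all elements, at the cost of absolute constants.

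\subsection{Lower Bounds on the Rate}

We write $\{u,v\}=uvu^*v^*$.

\begin{lemma}\label{winding-lemma}
Consider a tunnel of extent at most $\varepsilon$ between a triple over $\A_{k,\vartheta}$ whose seminorm at $V^m$ is at most $M|m|$, and a triple over a C*-algebra $\B$. Choose lifts $x_m$ of $V^m$ with $\TL(x_m)\leq3M|m|$. There is $c>0$ such that, if $N=\lfloor c/\varepsilon\rfloor\geq1$, then for $|m|\leq2N$ the image of $x_m$ in $\B$ is within $C\varepsilon|m|$ of a unitary $u_m$, and:
\begin{enumerate}
\item if $k_j\leq N$, then $k_j[u_{e_j}]=0$ in $K_1(\B)$;
\item for every tracial state $\operatorname{tr}$ of $\B$, the numbers
\[
\beta(m,n)=\frac1{2\pi i}\operatorname{tr}\log\big(e^{-2\pi im\cdot\vartheta n}\{u_m,u_n\}\big)\qquad(|m|,|n|\leq N)
\]
satisfy $|\beta(e_j,e_s)|\leq N^{-2}$. They do not change if $u_m$ or $u_n$ is multiplied by a phase, or by a unitary within $\frac1{100}$ of $1$.
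\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{norm-eq}), the $x_m$ with $|m|\leq2N$ are bounded. The elements
\[
x_m^*x_m-1,\qquad x_mx_m^*-1,\qquad x_mx_n-e^{i\pi m\cdot\vartheta n}x_{m+n}
\]
vanish in $\A_{k,\vartheta}$, and their seminorms are at most $C(|m|+|n|)$, with $n=0$ for the first two. Apply (\ref{norm-eq}) again, and let $u_m$ be the unitary part of the image of $x_m$. For $c$ small,
\[
\|u_mu_n-e^{i\pi m\cdot\vartheta n}u_{m+n}\|\leq\tfrac1{100}\qquad(|m|,|n|\leq N).
\]
If $k_j\leq N$, then $V^{k_je_j}=1$, so $u_{k_je_j}$ is also within $\frac1{100}$ of $1$. This gives (1).

If $w,w'$ are unitaries within $\frac12$ of $1$, then $\operatorname{tr}\log(ww')=\operatorname{tr}\log w+\operatorname{tr}\log w'$, as one sees by differentiating along $e^{t\log w}w'$. In particular $\operatorname{tr}\log\{w,v\}=0$ for every unitary $v$. The identity $\{uu',v\}=u\{u',v\}u^*\{u,v\}$ now gives the invariance stated in (2). It also shows that $\beta$ is additive in each variable, as long as all arguments have norm at most $N$. Hence $N^2|\beta(e_j,e_s)|=|\beta(Ne_j,Ne_s)|\leq1$.
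\end{proof}

The next lemma shows that a short tunnel must match the generators.

\begin{lemma}\label{rigid-lemma}
Consider tunnels of extents $\varepsilon_n\to0$ between metric triples $(\A_{k_n,\vartheta_n},\Hs_{k_n},D_{\Phi_n})$ and $\Flat_{\theta_n}$. Assume $\Phi_n(0)=0$ and $\limsup_n|\Phi_n(e_j)|\leq1$. Let $x_{n,j}$ be lifts of $V_j$ with bounded seminorms, and let $u_{n,j}$ be their images in $\A_{\theta_n}$. Then, along a subsequence, $\|u_{n,j}-z_jU^{ge_j}\|\to0$ for some $z_j\in\T$ and some signed permutation matrix $g$.
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\xi=\delta_0\otimes\psi$ be a unit vector of $\Hs_k$. It has D-norm $1$, so it lifts to some $\omega$ with $\TN(\omega)\leq1+o(1)$. Let $\eta$ be the image of $\omega$ in $\Hs$. By (\ref{angle-eq}), $\|\eta\|\to1$, and hence $\|D\eta\|\to0$. So $\eta=\delta_0\otimes\psi'+o(1)$ for a unit vector $\psi'$, which may depend on $n$. Applying (\ref{angle-eq}) to $\omega$ and $x\omega$, we see that the traces of the two images of $x$ differ by $o(1)$, whenever $x$ has bounded norm and seminorm. Thus
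\begin{equation}\label{trace-eq}
\tau(u_j)\to0,\qquad\tau(u_ju_s)\to0,\qquad\tau(u_j^*u_s)\to0\qquad(j\neq s).
\end{equation}

Next, lift $V_j\xi$ to some $\omega'$ with $\TN(\omega')\leq2+o(1)$, and let $\eta'$ be its image in $\Hs$. Applying (\ref{angle-eq}) to $x_j\omega-\omega'$ gives $\|u_j\eta-\eta'\|\to0$. So $\|\eta'\|\to1$, $\|D\eta'\|\leq1+o(1)$, and $\eta'(0)\to0$. Therefore
\[
\sum_{|m|>1}(|m|^2-1)\|\eta'(m)\|^2=\|D\eta'\|^2-\|\eta'\|^2+\|\eta'(0)\|^2\leq o(1).
\]
It follows that $\hat u_j(m)\to0$ whenever $|m|\neq1$. Pass to a subsequence along which the other coefficients converge, to $c_j(m)$. As $\Lip(u_j)$ is bounded, Lemma (\ref{fejer-lemma}) shows that $u_j-\sum_{|m|=1}c_j(m)U^m\to0$ in norm.

By (\ref{norm-eq}), $u_j^*u_j-1\to0$. Let $m,m'$ be the largest and smallest points of the support of $c_j$ in the lexicographic order. If they differ, the coefficient of $U^{m-m'}$ in $u_j^*u_j$ has modulus tending to $|c_j(m)c_j(m')|\neq0$, which is impossible. So $c_j$ is supported at one point $ge_j\in\{\pm e_1,\ldots,\pm e_d\}$, where it has modulus $1$. By (\ref{trace-eq}), $ge_j\neq\pm ge_s$ for $j\neq s$.
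\end{proof}

We can now prove our main result.

\begin{theorem}\label{main-thm}
Let $\Sp$ be balanced. There are $c,C>0$ such that, for all $k$, $\vartheta$ and $\theta$,
\[
c\big(\kappa^{-1}+\Delta(\theta,\vartheta)^{1/2}\big)\leq\Prop(\Fuz_{k,\vartheta},\Flat_\theta)\leq C\big(\kappa^{-1}+\Delta(\theta,\vartheta)^{1/2}\big).
\]
In particular, $\Fuz_{k_n,\vartheta_n}$ converges to $\Flat_\theta$ if and only if $\kappa_n\to\infty$ and $\Delta(\theta,\vartheta_n)\to0$.
\end{theorem}

\begin{proof}
The upper bound is Theorem (\ref{upper-thm}). Suppose that the lower bound fails. Then there is a sequence of parameters, with tunnels of extent at most $\varepsilon>0$, along which $\varepsilon/(\kappa^{-1}+\Delta^{1/2})\to0$. As the denominator is bounded, $\varepsilon\to0$. By (\ref{size-eq}), Lemmas (\ref{winding-lemma}) and (\ref{rigid-lemma}) apply. Along a subsequence, the unitaries $u_{e_j}\in\A_\theta$ thus satisfy $\|u_{e_j}-z_jU^{ge_j}\|\to0$.

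The class of each $U_i$ has infinite order in $K_1(\A_\theta)$, since it pairs nontrivially with the cyclic cocycle $\tau(a\,\partial_ib)$. So Lemma (\ref{winding-lemma})(1) forces $\kappa>N$. By Lemma (\ref{winding-lemma})(2), we may replace $u_{e_j}$ by $U^{ge_j}$ when computing $\beta$. This gives
\[
\beta(e_j,e_s)\equiv(g^\intercal\theta g-\vartheta)_{js}\pmod1,
\]
so $\Delta\leq CN^{-2}$. Hence $\kappa^{-1}+\Delta^{1/2}\leq C/N\leq C\varepsilon$, a contradiction.
\end{proof}

Taking $\kappa=\infty$, we see that $\Prop(\Flat_\vartheta,\Flat_\theta)$ is comparable to $\Delta(\theta,\vartheta)^{1/2}$. The clock and shift matrices of size $n$ approximate the flat commutative $2$-torus at the exact rate $n^{-1/2}$. The next result shows that no other spectral triple on $M_n(\C)$ does better.

\begin{theorem}\label{universal-thm}
Let $\X$ be any metric spectral triple over a finite dimensional C*-algebra $\B$ which has a unital representation on $\C^n$. Then
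\[
\Prop(\X,\Flat_\theta)\geq c\Big((\dim\B)^{-1/d}+\max_{j,s}\dist\big(\theta_{js},\tfrac1n\Z\big)^{1/2}\Big).
\]
\end{theorem}

\begin{proof}
Consider a tunnel of extent at most $\varepsilon$, which we may assume small. Apply Lemma (\ref{winding-lemma}) to $\Flat_\theta$, with the normalized trace of $M_n(\C)$. Taking determinants gives $n(\beta(e_j,e_s)+\theta_{js})\in\Z$. So $\dist(\theta_{js},\frac1n\Z)\leq C\varepsilon^2$.

Now let $R=1/(16d\varepsilon)$, and let $E$ be the real space of self-adjoint polynomials of degree at most $R$. Then $\dim E\geq cR^d$. The unit ball of $E$ contains a $\frac12$-separated set with at least $2^{\dim E}$ points. By Bernstein's inequality, these points have $\Lip\leq dR$, so they have self-adjoint lifts with $\TL\leq2dR$. By (\ref{norm-eq}), the images of these lifts in $\B$ have norm at most $2$ and are $\frac14$-separated. Comparing volumes, $2^{\dim E}\leq17^{\dim\B}$. Thus $\dim\B\geq c\varepsilon^{-d}$.
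\end{proof}

\begin{corollary}\label{best-cor}
Let $d=2$ and $n\geq4$. The distance from $\Flat_\theta$ to the class of all metric spectral triples over C*-algebras of dimension at most $n^2$ is comparable, uniformly in $\theta$ and $n$, to
\[
\frac1n+\min_{1\leq n'\leq n}\dist\big(\theta_{12},\tfrac1{n'}\Z\big)^{1/2}.
\]
This order is attained by one of the triples $\Fuz_{k,\vartheta}$.
\end{corollary}

\begin{proof}
Such an algebra has an irreducible representation of dimension $n'\leq n$, so Theorem (\ref{universal-thm}) gives the lower bound. Conversely, choose $n'$ attaining the minimum. Let $k_1=k_2$ be a multiple of $n'$ in $(n/2,n]$, and let $\vartheta_{12}\in\frac1{n'}\Z$ be nearest to $\theta_{12}$. Then apply Theorem (\ref{upper-thm}).
\end{proof}

\subsection{The Index Obstruction}\label{index-sec}

So far the lower bounds have used only the extent. We now use the reach. Consider metric spectral triples $(\A_n,\Hs_n,D_n)$ converging to a metric spectral triple $(\A,\Hs,D)$. Fix tunnels with extent and $\varepsilon_n$-reach at most $\varepsilon_n\to0$.

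\begin{lemma}\label{truncation-lemma}
Let $R>0$ with $\pm R\notin\spec D$. Let $p_n$ and $p$ be the spectral projections of $D_n$ and $D$ for $[-R,R]$. After passing to a subsequence, and possibly replacing every $D_n$ by $-D_n$, there are unitaries $W_n:p\Hs\to p_n\Hs_n$ such that:
\begin{enumerate}
\item $W_n^*D_nW_n\to Dp$;
\item $W_n^*p_na_nW_n\to pap$ whenever $a_n\in\A_n$ and $a\in\A$ are the images of elements $x_n$ with $\sup_n\TL(x_n)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varsigma$ satisfy (\ref{iso-eq}), and put $t_0=1/\varepsilon$. On $[0,t_0]$ we have $||\varsigma(t)|-t|\leq\varepsilon$. If $\varsigma(t)$ and $\varsigma(t_0)$ have opposite signs, then $t_0+t-\varepsilon\leq t_0-t+2\varepsilon$. So, for one choice of sign, $|\varsigma(t)\mp t|\leq4\varepsilon$ on all of $[0,t_0]$. Note that $\|(e^{itD_n}-e^{it'D_n})\xi\|\leq|t-t'|\DN_n(\xi)$. After the allowed changes, we may therefore use $t$ in place of $\varsigma(t)$ in the reach from $\Hs$ to $\Hs_n$, for $t\geq0$, with an error tending to $0$.

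Write $\xi_n\leadsto\xi$ if the $\xi_n\in\Hs_n$ have lifts with bounded $\TN$ whose images in $\Hs$ converge to $\xi$. Every $\xi\in\dom D$ is such a limit. By compactness, every sequence with $\DN_n(\xi_n)$ bounded has a subsequence with such a limit in $\dom D$. By (\ref{angle-eq}), inner products pass to the limit. In the situation of (2), the Leibniz inequality shows that $\xi_n\leadsto\xi$ implies $a_n\xi_n\leadsto a\xi$.

Let $\xi_n\leadsto\xi$. The reach provides vectors $\xi'_n$ with bounded D-norms such that
\[
\ip{e^{itD_n}\xi'_n}{\eta_n}\to\ip{e^{itD}\xi}{\eta}\qquad(t\geq0,\ \eta_n\leadsto\eta),
\]
and the same holds along subsequences. Taking $t=0$, every subsequential limit of $(\xi'_n)$ is $\xi$, so $\|\xi_n-\xi'_n\|\to0$. Hence $\ip{e^{itD_n}\xi_n}{\xi_n}\to\ip{e^{itD}\xi}{\xi}$ for $t\geq0$, and by conjugation for all $t$. By L\'evy's continuity theorem, the spectral measure of $\xi_n$ converges weakly to that of $\xi$.

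Choose orthonormal bases $(f^i_n)_i$ of $p_n\Hs_n$ made of eigenvectors. Along a subsequence, any finitely many of the $f_n^i$ converge to orthonormal eigenvectors $f^i\in p\Hs$, and the eigenvalues converge. So $\dim p_n\Hs_n$ is eventually at most $\dim p\Hs$, and we may assume that it is constant.

Suppose that some unit vector $\xi\in p\Hs$ is orthogonal to all the $f^i$, and let $\xi_n\leadsto\xi$. Convergence of inner products gives $\|p_n\xi_n\|\to0$, while convergence of spectral measures gives $\|p_n\xi_n\|\to1$. So the $f^i$ form a basis of $p\Hs$, and we set $W_nf^i=f_n^i$.
\end{proof}

A spectral triple defines a group morphism $\Ind_D:K_1(\A)\to\Z$. It sends the class of an invertible matrix $u$ to the Fredholm index of the compression of $u$ by the spectral projection of $D$ for $[0,\infty)$. We use the following theorem of Loring and Schulz-Baldes \cite{LSB}. Let $\mathsf g=\|u^{-1}\|^{-1}$, and suppose that
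\begin{equation}\label{localizer-eq}
12\,t\,\|u\|\,\|[D,u]\|<\mathsf g^3,\qquad tR>2\mathsf g
\end{equation}
for some $t,R>0$. Let $p$ be the spectral projection of $D$ for $[-R,R]$. Then the finite matrix
\[
\mathcal L=\begin{pmatrix}tDp&pup\\pu^*p&-tDp\end{pmatrix}
\]
satisfies $\mathcal L^2\geq\mathsf g^2/4$, and $\Ind_D[u]$ is half of its signature. The theorem is stated for invertible $D$. When $\pm R\notin\spec D$, the general case follows by adding a small constant to $D$.

\begin{theorem}\label{index-thm}
If $(\A_n,\Hs_n,D_n)$ converges to $(\A,\Hs,D)$ in the spectral propinquity, then every integer in the range of $\Ind_D$ lies in the range of $\Ind_{D_n}$ for all large $n$.
\end{theorem}

\begin{proof}
It suffices to find, within any subsequence, one index $n$ which works. The elements with $\Lip<\infty$ form a dense, inverse-closed subalgebra, and likewise for matrices. So we may represent a given class by an invertible matrix $u$ such that the entries of $u$ and $u^{-1}$ have finite seminorm.

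Lift these entries with bounded seminorms, and let $v_n,w_n$ be the resulting matrices over $\A_n$. By (\ref{norm-eq}) and the Leibniz inequality, they are bounded, and $v_nw_n-1$ and $w_nv_n-1$ tend to $0$. So, for large $n$, $v_n$ is invertible, and $\|v_n\|$, $\|v_n^{-1}\|$ and $\|[D_n,v_n]\|$ are bounded.

We can thus choose $t$ and $R$ so that (\ref{localizer-eq}) holds for $u$ and all these $v_n$, with $\pm R$ outside the countably many spectra involved. By Lemma (\ref{truncation-lemma}), along a subsequence, the matrices $\mathcal L_n$ converge to the invertible matrix $\mathcal L$, up to unitary equivalence and the sign of $D_n$. Their signatures eventually agree. Hence $\Ind_{D_n}[v_n]=\pm\Ind_D[u]$, which suffices because the range is a group.
\end{proof}

\begin{theorem}\label{nogo-thm}
For any $\theta$ and $\Sp$, the following are equivalent:
\begin{enumerate}
\item $\Sp$ is balanced;
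\item $\Flat_\theta$ is a limit of finite dimensional metric spectral triples on fuzzy tori;
\item $\Flat_\theta$ is a limit of metric spectral triples over C*-algebras with trivial $K_1$ group.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(2), take $k=(n,\ldots,n)$ and round the entries of $\theta$ to $\frac1n\Z$ in Theorem (\ref{upper-thm}). The implication (2)$\Rightarrow$(3) is clear.

Suppose that $\Sp$ is not balanced. Then $d$ is odd, and the two irreducible modules occur with multiplicities $n_+\neq n_-$. For an irreducible module, $\Ind_D$ equals the top odd Chern number up to sign \cite{PSB}. This Chern number takes the value $1$ on $K_1(\A_\theta)$, for every $\theta$; see \cite{Elliott} and \cite[Section 5.7]{PSBbook}. The two irreducible modules differ by $D\mapsto-D$, so they give opposite indices. Hence the range of $\Ind_D$ for $\Sp$ contains $n_+-n_-\neq0$, and Theorem (\ref{index-thm}) excludes (3).
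\end{proof}

\subsection{The Range of the Wilson Parameter}

\begin{theorem}\label{wilson-thm}
Let $\Sp$ be balanced and $r\in\R$. Let each $k_n$ have finite entries, with $\kappa_n\to\infty$, and let $\vartheta_n\to\theta$. Then $\Wil^r_{k_n,\vartheta_n}$ converges to $\Flat_\theta$ if and only if $0<|r|\leq d^{-1/2}$.
\end{theorem}

\begin{proof}
Sufficiency is in Theorem (\ref{upper-thm}). Assume convergence, and write $\Phi_n=\Phi^r_{k_n}$.

If $r=0$, then $|\Phi_n(m)|\leq\frac12$ both at $m=0$ and at $m=\lfloor k_{n,1}/2\rfloor e_1$. So the Wilson operator has at least $2\dim\Sp$ eigenvalues in $[-\frac34,\frac34]$, while $D$ has only $\dim\Sp$. This contradicts Lemma (\ref{truncation-lemma}). Thus $r\neq0$.

Let $m=(1,\ldots,1)$. Lemma (\ref{rigid-lemma}) applies, and $V^m$ is a phase times $V_1\cdots V_d$. So, along a subsequence, $\Re V^m$ has lifts with bounded seminorms whose images in $\A_\theta$ are $a_n+o(1)$, where $a_n=\Re(z_nU^{gm})$ and $z_n\in\T$. Since $\Lip(a_n)\leq\sqrt d$, we can lift $a_n$ with $\TL\leq\sqrt d+o(1)$. Let $b_n$ be the image of this lift in the fuzzy torus. Then $\Lip_{\Phi_n}(b_n)\leq\sqrt d+o(1)$, and $\|b_n-\Re V^m\|\to0$ by (\ref{norm-eq}).

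Choose $l_n\in\Z^d$ with $h_jl_{n,j}\to\pi/2$ for all $j$. For fixed $x$,
\[
\Phi_n(x+l_n)-\Phi_n(l_n)\to\Big(r\sum_jx_j,\,0\Big).
\]
By (\ref{shift-eq}), the commutators $[\gamma(\Phi_n(P+l_n)),b_n]$ have norm at most $\sqrt d+o(1)$. They converge entrywise to $r\gamma_0[\sum_jP_j,\Re U^m]=i\,rd\,\gamma_0\Im U^m$, whose norm is $|r|d$. Therefore $|r|d\leq\sqrt d$.
\end{proof}

We do not claim that the exponent $1/4$ for the Wilson triples in Theorem (\ref{upper-thm}) is sharp. Nor do we prove an analogue of Corollary (\ref{best-cor}) for $d\geq3$.

\end{document}
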